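# Deformation to the normal cone for formal groups over ring spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Moulinos's degeneration of a formal group to its Lie algebra, together with its unicity, from discrete rings to all connective $E_\infty$-rings. The degeneration lives over any filtration of the base ring that satisfies explicit bounds, such as the even filtration, and we show that each bound is optimal. This yields a filtration on the topological Hochschild homology attached to a formal group. Finally, we prove that the conjectured comparison between the spectral and derived forms of $G$-Hochschild homology holds in height one and fails in every other height.

## 1. Introduction

Let $G$ be a formal group over a discrete commutative ring. In [Mou, Theorem 1.6 and Corollary 1.7], Moulinos spreads $G$ into a family over $\mathbb A^1/\mathbb G_m$ whose special fiber is the formal completion of its Lie algebra, and he shows that this family is unique. Its Cartier dual filters $G$-Hochschild homology. For $\widehat{\mathbb G}_m$ one obtains the HKR filtration, in the form given in [MRT, Rak].

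The statement does not carry over literally to ring spectra. The formal additive group does not lift to the sphere [Ell, Proposition 1.6.20], so neither does the degeneration of $\widehat{\mathbb G}_m$ [Mou, Proposition 10.1]. Hedenlund and Moulinos [HM] avoided this obstruction by filtering the sphere itself. They lifted the filtered Cartier dual of $\widehat{\mathbb G}_m$ to a bialgebra over the evenly filtered sphere.

We treat every formal group over every connective $E_\infty$-ring. We prove both existence and unicity, and we find the optimal bounds on the filtration of the base.

### 1.1. Degenerations of spectral formal groups

Throughout, $R$ is a connective $E_\infty$-ring and $k=\pi_0R$.

**Definition 1.1.** A *filtration of $R$* is a filtered $E_\infty$-ring $S$ which is constant with value $R$ in weights $n\le0$, and such that $S^n$ is $n$-connective for $n\geq0$. For a prime $p$, let $q(p,n)$ be the least power of $p$ which is at least $n+2$. We call $S$ *admissible* if, for all $p$ and all $n\ge0$,
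$$\pi_i(\operatorname{gr}^nS/p)=0\qquad\text{for } i\ge 2q(p,n)-2. \tag{1.1}$$

This holds whenever each $\operatorname{gr}^nS$ is $2n$-truncated. There are three basic examples.

- The Postnikov filtration $W=\tau_{\ge *}R$ is admissible.
- Pstrągowski's version of the even filtration of [HRW] is admissible for every $R$. Indeed, it is multiplicative, exhaustive and complete, and $\operatorname{gr}^n$ has homotopy in degrees $[n,2n]$; see [Pst, §1].
- The trivial filtration, with $S^1=0$, is admissible exactly when $R/p$ is $(2p-3)$-truncated for every $p$. This includes all discrete rings.

Via [Mou21], $S$ defines a stack over $\mathbb A^1/\mathbb G_m$ with generic fiber $\operatorname{Spec}R$. In Section 2 we define the $\infty$-category $\mathrm{FFG}(S)$ of filtered formal groups over $S$, with coordinates in weight one. Write $\mathrm{FG}(R)$ for the $\infty$-category of formal groups over $R$ in the sense of [Ell]. A *degeneration* of $G\in\mathrm{FG}(R)$ over $S$ is an object of $\mathrm{FFG}(S)$ with underlying formal group $G$.

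**Theorem 1.2.** *Let $S$ be an admissible filtration of $R$. Then the functor*
$$\operatorname{Und}\colon \mathrm{FFG}(S)\longrightarrow \mathrm{FG}(R)$$
*is an equivalence. Thus every formal group $G$ over $R$ has a degeneration $\operatorname{Def}_S(G)$, unique up to contractible choice. Its base change to $k$ is the deformation to the normal cone of $G_k$. In particular, its special fiber reduces along $\operatorname{gr}S\to k$ to the formal completion of the Lie algebra of $G_k$.*

For discrete $R$ this is Moulinos's theorem. By unicity, $\operatorname{Def}_S(G)$ commutes with base change between admissible filtrations. Proposition 3.4 gives cases in which the special fiber is additive even before reduction.

### 1.2. Optimality

None of the bounds (1.1) can be relaxed, at any prime or in any weight.

**Theorem 1.3.**

(i) *Fix $p$ and $n\ge0$. There are a ring $R$, a filtration $S$ of $R$, and a one-dimensional formal group over $R$ with no degeneration over $S$, such that the only condition in (1.1) which fails is the one for $p$, $n$ and $i=2q(p,n)-2$.*

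(ii) *If a formal group of everywhere positive dimension has a degeneration over a filtration $S$, then $\operatorname{gr}^0S$ is a retract of a $\mathbb Z$-module spectrum.*

A $\mathbb Z$-module is acyclic for the Morava $K$-theories of finite positive height. So (ii) rules out the trivial filtration for all such formal groups over $\mathbb S$, $MU$, $ku$, and the spectral deformation rings $R^{\mathrm{un}}$ of finite height. This extends [Mou, Proposition 10.1]. We do not claim that admissibility is necessary for each individual $S$.

### 1.3. Filtration on $\mathrm{THH}^G$

For a connective $E_\infty$-$R$-algebra $C$, let $\mathrm{THH}^G(C)$ be the ring of functions on the spectral mapping stack $\operatorname{Map}(BG^\vee,\operatorname{Spec}C)$. Over a discrete base it is denoted $\mathrm{HH}^G_{E_\infty}(C)$. The same construction with derived stacks gives $\mathrm{HH}^G(C)$. In [Mou, §10] it is asked whether the filtration coming from the degeneration lifts to $\mathrm{THH}^G$.

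**Theorem 1.4.** *Let $S$ be admissible and $G\in\mathrm{FG}(R)$. Then $\mathrm{THH}^G(C)$ carries a functorial, complete and exhaustive filtration by an $E_\infty$-$S$-algebra. Its base change to $k$ is the filtration on $\mathrm{HH}^{G_k}_{E_\infty}(C\otimes_Rk)$ induced by the degeneration of $G_k$. If $G$ is one-dimensional, the associated graded is*
$$\operatorname{gr}S\otimes_R\operatorname{Free}_C\big(L_{C/R}\otimes_RP[1](1)\big),$$
*where $P$ is the invertible $R$-module lifting the cotangent line of $G_k$.*

One would like to replace $\mathrm{HH}^G_{E_\infty}$ by $\mathrm{HH}^G$ here, as [Mou, Conjecture 9.2] would allow. Let $\theta$ denote the forgetful functor from simplicial commutative rings to $E_\infty$-rings.

**Theorem 1.5.** *Let $G$ be a one-dimensional formal group over a field $k$ of characteristic $p$. If $G$ has height one, then $\mathrm{HH}^G_{E_\infty}(\theta C)\simeq\theta\,\mathrm{HH}^G(C)$ naturally in $C$. Otherwise the two sides are inequivalent, even as spectra, for $C=k[x]$.*

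**Earlier work and methods.** Recovering a formal completion from a Čech nerve is due to Carlsson [Car] and Bhatt [Bha], and it underlies the construction in [Mou]. We filter this nerve levelwise, as is done for the even filtration [HRW]. The construction of [HM] likewise starts from a filtered circle. The $E_\infty$ adic filtrations of [BM, Ant] are different objects: their graded pieces are extended powers, which are not flat. The numbers in (1.1) come from classical computations of Dold–Puppe [DP], Quillen and Illusie [Ill].

**Outline.** Section 2 sets up filtered formal groups and their Cartier duality. Section 3 treats the Postnikov filtration, and Section 4 descends from it to any admissible filtration. Section 5 proves Theorem 1.3, and Section 6 proves Theorems 1.4 and 1.5.

**Conventions.** Filtrations are decreasing, $M(w)^n=M^{n-w}$, and $\operatorname{Und}M=\operatorname{colim}M^n$. Homotopy groups and connectivity are taken levelwise. An unfiltered object is given the trivial filtration. "Algebra" means $E_\infty$-algebra, and $\operatorname{Free}$ is the free such algebra, while $\operatorname{Sym}$, $\bigwedge$ and $\Gamma$ are the classical functors. A bar denotes an augmentation ideal. The letter $\omega$ denotes a finitely generated projective $k$-module, of rank at most $d$. We write $\mathrm{Lat}$ for the category of finitely generated free abelian groups.

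## 2. Filtered formal groups

In this section $S$ is any filtration of $R$. There are canonical maps $R\to S\to W\to k$, and $\pi_0S=k$.

### 2.1. Complete modules

A filtered $S$-module $M$ is *complete* if $\lim M^n=0$. We write $\widehat\otimes$ for the completed tensor product, and we set
$$\rho M=M\,\widehat\otimes_S\,k.$$
Equivalences and connectivity of complete modules are detected on associated gradeds. In particular, completion preserves connectivity.

**Lemma 2.1.** *Let $M$ be complete and bounded below. If $\rho M$ is $m$-connective, then so is $M$, and $M\to\rho M$ has $(m+1)$-connective fiber. In particular, $\rho$ detects equivalences between such modules.*

*Proof.* If $M$ is $a$-connective, the fiber $M\widehat\otimes_S\tau_{\ge1}S$ is $(a+1)$-connective. Hence $\pi_aM=\pi_a\rho M$, and we induct on $a$. ∎

The same proof works without completion, and for unfiltered $R$-modules. We refer to all these statements as Nakayama's lemma.

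Finitely generated projective $k$-modules lift to $R$ [HA, §7.2.2]. For a finitely generated projective $R$-module $P$, put $P\langle w\rangle=P\otimes_RS(w)$. Homotopy classes of maps $P\langle w\rangle\to M$ are the $k$-linear maps $\pi_0P\to\pi_0M^w$. The completion of $\bigoplus_{i\ge0}P_i\langle i\rangle$ is $\prod_{i\ge0}P_i\langle i\rangle$, because only the terms with $i\le n$ contribute to $\operatorname{gr}^n$.

### 2.2. Filtered Cartier duality

Let $\widehat\Pi(\omega)$ be the ring $\prod_i\operatorname{Sym}^i_k\omega$ with its adic filtration.

**Definition 2.2.** A *hyperplane algebra* over $S$ is a connective, complete, augmented $S$-algebra $A$ such that $\rho A\simeq\widehat\Pi(\omega)$ as an augmented algebra, for some $\omega$. Let $\mathrm{Hyp}^{\mathrm{fil}}(S)$ be the opposite of the $\infty$-category of these algebras. A *filtered formal group* is an abelian group object of $\mathrm{Hyp}^{\mathrm{fil}}(S)$, that is, a product-preserving functor $\mathrm{Lat}^{\mathrm{op}}\to\mathrm{Hyp}^{\mathrm{fil}}(S)$.

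Let $P_i$ lift $\operatorname{Sym}^i\omega$. By Nakayama's lemma, $\pi_0A=\widehat\Pi(\omega)$, and lifting generators gives an equivalence of modules
$$A\simeq\prod_{i\ge0}P_i\langle i\rangle. \tag{2.1}$$

For coordinates in weight one, the next result is the spectral duality conjectured in [Mou, Remark 1.3].

**Proposition 2.3.** *Linear duality over $S$ identifies $\mathrm{Hyp}^{\mathrm{fil}}(S)$ with the $\infty$-category of connective, coaugmented, cocommutative $S$-coalgebras $H$ such that $H\otimes_Sk\simeq\bigoplus_i\Gamma^i(\omega^\vee)(-i)$ for some $\omega$.*

*Proof.* By Nakayama's lemma, such an $H$ is a module of the form $\bigoplus_{i\ge0}P_i^\vee\langle-i\rangle$. Duality takes modules of this form to those of the form (2.1). It carries $\otimes$ to $\widehat\otimes$ and commutes with reduction to $k$, as one sees on associated gradeds.

It remains to show that duality is fully faithful on these modules. We may assume that the source is $S(-w)$. The map on mapping spectra is then
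$$\bigoplus_iP_i^\vee\otimes_RS^{i-w}\longrightarrow\prod_iP_i^\vee\otimes_RS^{i-w}.$$
This is an equivalence because the connectivity of $S^n$ tends to infinity. ∎

We recall the unfiltered theory from [Ell, §1]. Formal hyperplanes over $R$ correspond to *smooth* coalgebras $H$: flat coalgebras with $\pi_0H\cong\Gamma^*(\omega^\vee)$. Coalgebra maps correspond to continuous maps of the dual algebras [Ell, Theorem 1.3.15].

A point of the hyperplane makes $A=H^\vee$ augmented. After translating coordinates by nilpotent elements, we have $\pi_0A=\prod\operatorname{Sym}^i\omega$ with its standard augmentation. Augmented maps are then automatically continuous. So the $\infty$-category $\mathrm{Hyp}(R)$ of pointed formal hyperplanes is opposite to a full subcategory of augmented $R$-algebras, and $\mathrm{FG}(R)$ consists of its abelian group objects.

If $A=H^\vee$ is a hyperplane algebra over $S$, then $\operatorname{Und}A=A^0$ is the dual of the smooth coalgebra $\operatorname{Und}H$. This defines the product-preserving functor $\operatorname{Und}\colon\mathrm{Hyp}^{\mathrm{fil}}(S)\to\mathrm{Hyp}(R)$.

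## 3. The deformation over the Postnikov filtration

For an augmented $R$-algebra $A$, let $N(A)$ be the Čech nerve of $A\to R$. Its $n$th term is $E^{\otimes n}$, where $E=R\otimes_AR$.

**Lemma 3.1.** *Let $A$ be the algebra of a pointed formal hyperplane over $R$. Then $N(A)\otimes_Rk\simeq N(\pi_0A)$ and $A\simeq\operatorname{Tot}N(A)$.*

*Proof.* The predual of $A$ is projective, so
$$\pi_jA=\prod_i\operatorname{Sym}^i\omega\otimes_k\pi_jR$$
as a $\pi_0A$-module. Hence the Koszul complex $\bigwedge^\bullet\omega\otimes_k\pi_jA$ resolves $\pi_jR$.

Let $Q_s$ be a projective $R$-module lifting $\bigwedge^s\omega$. Starting from $Y_0=R$, we construct fiber sequences of $A$-modules
$$Y_{s+1}\longrightarrow Q_s\otimes_RA\longrightarrow Y_s$$
in which the second map lifts the Koszul differential on $\pi_0$ (the augmentation, for $s=0$). By projectivity, it induces the Koszul differential on every $\pi_j$. Inductively, it is surjective on homotopy groups, and $\pi_*Y_{s+1}$ is the module of cycles. Therefore $Y_{d+1}=0$, and $R$ is a perfect $A$-module.

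Tensoring these sequences with $\pi_0A$ shows that $R\otimes_A\pi_0A$ is computed by the Koszul complex, so it is $k$. Thus $E\otimes_Rk\simeq k\otimes_{\pi_0A}k$, which gives the first claim.

Now consider the $A$-modules $X$ for which $X\to\operatorname{Tot}(X\otimes_AN(A))$ is an equivalence. They include all $R$-modules, for which the cosimplicial object splits. They are closed under extensions, and under limits because $R$ is perfect over $A$. Each $\pi_jA$ is a limit of iterated extensions of $k$-modules, and $A=\lim\tau_{\le j}A$. So $A$ belongs to this class. ∎

The homotopy ring of $k\otimes_{\pi_0A}k$ is exterior on $\omega$, placed in degree one.

**Lemma 3.2.** *Let $E$ be a connective augmented $R$-algebra such that $\pi_*(E\otimes_Rk)$ is exterior on $\omega$ in degree one. Then $E\simeq\bigoplus_sQ_s[s]$ as a module.*

*Similarly, let $E$ be a connective, complete, augmented $W$-algebra such that $\pi_*\rho E$ is exterior on $\omega(1)$ in degree one. Then $E\simeq\bigoplus_sQ_s\langle s\rangle[s]$. In particular, $E=\tau_{\ge*}\operatorname{Und}E$.*

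*Proof.* In the first case, $\pi_1\bar E=\omega$ by Nakayama's lemma. Multiplication gives maps $\omega^{\otimes s}\to\pi_sE$. Composing with sections of $\omega^{\otimes s}\to\bigwedge^s\omega$ gives a map $\bigoplus Q_s[s]\to E$ which is an equivalence after reduction to $k$. The filtered case is identical. The last claim follows from $Q\langle s\rangle[s]=\tau_{\ge*}(Q[s])$. ∎

**Theorem 3.3.** *The functor $\operatorname{Und}\colon\mathrm{Hyp}^{\mathrm{fil}}(W)\to\mathrm{Hyp}(R)$ is an equivalence. On algebras, its inverse is*
$$D(A)=\operatorname{Tot}\,\tau_{\ge*}N(A).$$

*Proof.* Let $\widetilde A$ be a hyperplane algebra over $W$, with underlying algebra $A$ and augmentation ideal $I$. Let $\widehat N$ be the Čech nerve of $\widetilde A\to W$ in complete algebras. Then $\rho\widehat N$ is the completed nerve of $\widehat\Pi(\omega)\to k$. Its terms are exterior, by the Koszul complex. By Lemma 3.2, $\widehat N=\tau_{\ge*}\operatorname{Und}\widehat N$.

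By Lemma 3.1, the natural map $N(A)\to\operatorname{Und}\widehat N$ reduces over $k$ to the corresponding map for $\widehat\Pi(\omega)$. That map is an equivalence, again by the Koszul complex. Thus $\widehat N\simeq\tau_{\ge*}N(A)$.

The fiber of $\widetilde A\to\operatorname{Tot}_n\widehat N$ is the $(n+1)$-fold completed tensor power of $I$ over $\widetilde A$. Its associated graded vanishes in weights $\le n$. By completeness, $\widetilde A\simeq D(A)$, naturally in $\widetilde A$.

Conversely, start with $A$ over $R$ and put $B^\bullet=\tau_{\ge*}N(A)$. Lemmas 3.1 and 3.2 give
$$B^n\simeq(B^1)^{\otimes_Wn},\qquad \rho B^\bullet\simeq\tau_{\ge*}N(\pi_0A).$$
The $n$th layer of the Tot tower is $(\bar B^1)^{\otimes n}[-n]$. It is complete and connective, and its associated graded vanishes in weights $<n$. Hence $D(A)$ is complete and connective, and the tower is eventually constant on each $\operatorname{gr}^w$. It follows that $\rho$ commutes with this totalization. Therefore
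$$\rho D(A)\simeq D(\pi_0A)\simeq\widehat\Pi(\omega),$$
where the last equivalence is the first half of the proof, applied over $k$. So $D(A)$ is a hyperplane algebra. In weights $\le0$ it is $\operatorname{Tot}N(A)=A$. ∎

We now describe the special fiber. For a filtered formal group $\Lambda\mapsto A(\Lambda)$ over any $S$, the functor $\Lambda\mapsto\operatorname{gr}^1\rho A(\Lambda)$ is additive. Hence $\operatorname{gr}\rho A(\Lambda)=\operatorname{Sym}(\omega\otimes\Lambda(1))$. This is the coordinate ring of the Lie algebra of $G_k$ with its additive group structure. We denote this graded formal group by $\widehat{\operatorname{Lie}}$.

**Proposition 3.4.** *If $\pi_1R$ has no $2$-torsion, the special fiber of the degeneration of $G$ over $W$ is the base change of $\widehat{\operatorname{Lie}}$ along $k\to\operatorname{gr}W$. For arbitrary $R$, the same holds after base change from $W$ to the filtered ring $W'$ with $W'^{\,n}=\tau_{\ge\lceil n/2\rceil}R$.*

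*Proof.* Let $E$ be a term of $N(A)$, and put $\omega'=\pi_1\bar E$. By Lemma 3.2,
$$\pi_2\bar E=(\pi_1R\otimes_k\omega')\oplus\textstyle\bigwedge^2\omega'.$$
For $x\in\omega'$, the square $x^2$ is $2$-torsion and maps to zero in $\bigwedge^2\omega'$. Under the hypothesis it therefore vanishes. We obtain a natural isomorphism of cosimplicial rings
$$\pi_*N(A)\cong\pi_*R\otimes_k\pi_*N(\pi_0A).$$
Graded algebras whose weight $n$ part lies in degree $n$ form the ordinary category of graded-commutative rings. So this isomorphism identifies $\operatorname{gr}\tau_{\ge*}N(A)$. Totalizing gives $\operatorname{gr}D(A)\simeq\operatorname{gr}W\otimes_k\operatorname{Sym}(\omega(1))$, naturally in $A$, and hence compatibly with group structures.

For the second claim, $\operatorname{gr}^nW$ is $n$-connective. On the other hand, $\operatorname{gr}^0W'=k$, and $\operatorname{gr}^nW'$ is $(n-1)$-truncated for $n\geq1$. Thus the ring map $\operatorname{gr}W\to\operatorname{gr}W'$ factors through $k$. ∎

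## 4. Descent to an admissible filtration

We now descend along $S\to W$. The method is to present a polynomial ring by $E_\infty$-cells, and to show that the cells lie in degrees where $S$ and $W$ cannot be told apart.

### 4.1. The cells of a polynomial ring

Let $\Pi=\operatorname{Sym}_k(\omega(1))$, regarded as a graded $E_\infty$-algebra. For an augmented graded $k$-algebra $K$, write $\ell(K)=L_{K/k}\otimes_Kk$. Let $\ell_n$ be the weight $n$ part of $\ell(\Pi)$.

**Lemma 4.1.** *We have $\ell_1=\omega$. For $n>1$, we have $\ell_n=0$ unless $n$ is a prime power. If $q=p^j>1$, then $\ell_q$ is $(2q-2)$-connective and its homotopy groups are killed by $p$. If moreover $k=\mathbb Z_{(p)}$ and $\omega=\Lambda\otimes k$, then $\pi_{2q-2}\ell_q\cong\Lambda/p$ naturally in $\Lambda\in\mathrm{Lat}$.*

*Proof.* The functor $\ell$ is stabilization in augmented algebras [HA, §7.3.4]. Since $\theta$ preserves colimits, the $r$-fold suspension of $\Pi$ is $\operatorname{LSym}(\omega[r](1))$. So
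$$\ell_n=\operatorname{colim}_r\operatorname{LSym}^n(\omega[r])[-r]$$
is the stable derived functor of $\operatorname{Sym}^n$ in the sense of [DP].

The décalage equivalence $\operatorname{LSym}^n(X[2])\simeq L\Gamma^n(X)[2n]$ of [Ill, I.4.3.2] identifies $\ell_n$ with the stable derived functor of $\Gamma^n$, shifted by $2n-2$. That stable derived functor is connective. Its $\pi_0$ is the quotient of $\Gamma^n\omega$ by the products $\Gamma^i\omega\cdot\Gamma^{n-i}\omega$ with $0<i<n$.

For such $i$, multiplication by $\binom ni$ on $\operatorname{Sym}^n$ factors through $\operatorname{Sym}^i\otimes\operatorname{Sym}^{n-i}$. This functor sends $\omega[r]$ to a $2r$-connective module, so its stable derived functor vanishes. The greatest common divisor of these binomial coefficients is $p$ if $n$ is a power of $p$, and is $1$ otherwise. Finally, in the last case of the statement, $\pi_{2q-2}\ell_q$ is an additive functor of $\Lambda$ with value $\mathbb Z/p$ at $\mathbb Z$. ∎

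Call a graded or filtered spectrum an *$m$-cell* if it is a direct sum of Moore spectra $(\mathbb S/p^r)[m](q)$, where each $q>1$ is a power of the corresponding prime $p$, and $m\ge2q-3$. To *cone off* a map from $Z$ to an augmentation ideal is to form the pushout along the augmentation of the free algebra on $Z$.

**Lemma 4.2.** *There is a sequence of connective augmented graded $k$-algebras*
$$\operatorname{Free}(\omega(1))=K_1\longrightarrow K_2\longrightarrow\cdots$$
*with $\pi_0K_m=\Pi$ and $\pi_iK_m=0$ for $0<i<m$. Each $K_{m+1}$ is obtained from $K_m$ by coning off a map $z_m\colon Z_m\to\tau_{\ge1}K_m$ from an $m$-cell. In particular, the colimit is $\Pi$.*

*Proof.* Put $T_m=\operatorname{cofib}(\ell(K_m)\to\ell(\Pi))$. We carry along two further properties:

(a) $\pi_iK_m$ is torsion for $i>0$.

(b) $T_m$ lives in prime power weights $q>1$, and in weight $q=p^j$ it is $(2q-2)$-connective with $p$-power torsion homotopy groups.

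For $m=1$, property (a) holds because $\operatorname{Free}$ and $\operatorname{Sym}$ agree rationally, and (b) is Lemma 4.1.

The cofiber of $K_m\to\Pi$ is $(m+1)$-connective. The Hurewicz theorem for the cotangent complex [HA, Theorem 7.4.3.1] therefore gives
$$\pi_{m+1}T_m\cong\pi_mK_m\otimes_\Pi k.$$
By (b), this group lives in weights $q$ with $m\ge2q-3$. By (a), its elements of weight $q=p^j$ lift to $p$-power torsion elements of $\pi_mK_m$. These lifts generate $\pi_mK_m$ over $\Pi$, by the graded Nakayama lemma.

Extend the lifts to maps from Moore spectra, and let $z_m$ be their sum. Coning off $z_m$ kills $\pi_m$ and does not change lower homotopy groups. Property (a) persists because $Z_m$ is rationally trivial. Property (b) persists because $T_{m+1}$ is the cofiber of a map $Z_m[1]\otimes k\to T_m$. ∎

### 4.2. Lifting the cells

Call a filtered spectrum $Y$ *negligible* if $Y^1=0$ and $Y^q/p$ is $(2q-3)$-truncated for every prime power $q=p^j>1$. The mapping spectrum from $(\mathbb S/p^r)[m](q)$ to $Y$ is $(Y^q/p^r)[-m-1]$. Hence
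$$\operatorname{map}(Z,Y)\ \text{is $(-1)$-truncated if $Z$ is an $m$-cell and $Y$ is negligible.}\tag{4.1}$$

Fix lifts $P_i$ of $\operatorname{Sym}^i\omega$, and put $V=\prod_{i\ge1}P_i\langle i\rangle$.

**Lemma 4.3.** *If $S$ is admissible, the cofiber of $V\to V\widehat\otimes_SW$ is negligible.*

*Proof.* In weight $q$ the cofiber is
$$\bigoplus_{1\le i<q}P_i\otimes_R(W^{q-i}/S^{q-i}).$$
It vanishes in weight one. Let $q=p^j$ and $w<q$. Then $R/S^w$ is an iterated extension of the $\operatorname{gr}^nS$ with $n\le q-2$, and $q(p,n)\le q$ for these $n$. So $(R/S^w)/p$ is $(2q-3)$-truncated. The same holds for $W$. It therefore holds for $W^w/S^w=\operatorname{fib}(R/S^w\to R/W^w)$. ∎

We now work with complete nonunital $S$-algebras, which are equivalent to augmented ones. Free algebras and colimits are completed. For a graded $k$-module $X$, let $\operatorname{spl}X$ be the complete filtered module with $(\operatorname{spl}X)^n=\prod_{i\ge n}X_i$. The functor $\operatorname{spl}$ is symmetric monoidal and preserves colimits and truncations.

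Let $F_1$ be the free nonunital algebra on $P_1\langle1\rangle$. Then $\rho F_1=\operatorname{spl}\bar K_1$, and $\pi_0F_1$ is the augmentation ideal of $\widehat\Pi(\omega)$. Choose a module map $v\colon V\to F_1$ inducing the evident isomorphism on $\pi_0$.

**Proposition 4.4.** *Let $f\colon F_1\to J$ be a map of complete nonunital $S$-algebras such that $fv$ has negligible cofiber. Then $f$ extends to $F=\operatorname{colim}F_m$, where each $F_{m+1}$ is obtained from $F_m$ by coning off an $m$-cell. Moreover, $\rho F$ is the augmentation ideal of $\widehat\Pi(\omega)$, and $V\to F$ is an equivalence.*

*Proof.* Suppose we have a connective $F_m$ with a map to $J$ and an equivalence $\rho F_m\simeq\operatorname{spl}\bar K_m$. Put $X=F_m/V$. The module $\rho V$ is discrete and maps isomorphically to $\pi_0\rho F_m$. Hence $\rho X\simeq\tau_{\ge1}\rho F_m$, which is $m$-connective.

By Lemma 2.1, $X\to\rho X$ has $(m+1)$-connective fiber. The spectrum $Z_m$ has cells only in dimensions $m$ and $m+1$, so $z_m\colon Z_m\to\rho X$ lifts to $X$. The composite $Z_m\to X\to J/V$ is null by (4.1). We thus obtain a map
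$$Z_m\longrightarrow\operatorname{fib}(X\to J/V)=\operatorname{fib}(F_m\to J).$$
Let $F_{m+1}$ be the result of coning off $Z_m\to F_m$. The nullhomotopy in $J$ extends the map to $J$ over $F_{m+1}$.

The reduction of the attaching map agrees with $z_m$ after projection to $\rho X$. Their difference factors through $\rho V$. It is null, since $\rho V$ is discrete and $Z_m$ is $1$-connective. Hence $\rho F_{m+1}\simeq\operatorname{spl}\bar K_{m+1}$, and the induction continues.

In the colimit, $\rho F=\operatorname{spl}\bar\Pi$. So $V\to F$ is an equivalence by Lemma 2.1. ∎

*Proof of Theorem 1.2.* We first show that base change $\mathrm{Hyp}^{\mathrm{fil}}(S)\to\mathrm{Hyp}^{\mathrm{fil}}(W)$ is an equivalence.

Let $J$ be the augmentation ideal of a hyperplane algebra over $W$. Lifting the generators gives a map $f\colon F_1\to J$ which is an isomorphism on $\pi_0$. By Lemma 2.1, $fv$ induces an equivalence $V\widehat\otimes_SW\simeq J$. By Lemma 4.3, Proposition 4.4 applies. It produces a hyperplane algebra $S\oplus F$ with $F\widehat\otimes_SW\simeq J$. This proves essential surjectivity.

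Next let $I$ and $I'$ be augmentation ideals of hyperplane algebras over $S$. Apply Proposition 4.4 with $J=I$, for which $fv$ is an equivalence. It shows that $I$ is built from $F_1$ by coning off $m$-cells. We must show that
$$\operatorname{Map}(I,I')\longrightarrow\operatorname{Map}(I,I'\widehat\otimes_SW)$$
is an equivalence, where both are spaces of nonunital $S$-algebra maps. It suffices to check this with $I$ replaced by $F_1$, or by the free algebra on an $m$-cell. The cofiber $Y$ of $I'\to I'\widehat\otimes_SW$ is negligible by (2.1) and Lemma 4.3. The first case follows from $Y^1=0$, and the second from (4.1).

Together with Theorem 3.3, this shows that $\mathrm{Hyp}^{\mathrm{fil}}(S)\to\mathrm{Hyp}(R)$ is an equivalence. Passing to abelian group objects gives the first assertion.

The base change of $\operatorname{Def}_S(G)$ to $k$ is the adic filtration on the coordinate ring of $G_k$. This is the deformation to the normal cone by [Mou, Corollary 1.7]. Its special fiber was identified before Proposition 3.4. ∎

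## 5. Obstructions to degeneration

For the first part of Theorem 1.3, we deform the additive group along the bottom cell of $\ell_q$.

*Proof of Theorem 1.3(i).* Put $q=q(p,n)$, $k=\mathbb Z_{(p)}$ and $M=k[2q-2]$. Let $R=k\oplus M$ be the trivial square-zero extension, and consider its two filtrations
$$S=k\oplus M(n),\qquad S^+=k\oplus M(q-1).$$
Then $S^+$ is admissible, and $S$ violates exactly the stated condition. Since $n<q-1$, there is a map $S\to S^+$ such that $\operatorname{gr}S\to\operatorname{gr}S^+$ factors through $k$.

Let $\Pi_\Lambda=\operatorname{Sym}_k(\Lambda\otimes k(1))$, for $\Lambda\in\mathrm{Lat}$. Consider the shearing automorphism of $\Pi_\Lambda\otimes\Pi_\Lambda$ over its first factor. It is natural in $\Lambda$, and it exchanges the multiplication map with the augmentation of the second factor. It therefore gives a natural equivalence
$$L_{\Pi_\Lambda/k}\simeq\Pi_\Lambda\otimes_k\ell(\Pi_\Lambda).$$
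By Lemma 4.1, truncation followed by the Bockstein is a natural map
$$\xi\colon\ell_q\longrightarrow(\Lambda/p)[2q-2]\longrightarrow\Lambda\otimes M[1].$$
Since $\Lambda\otimes k$ is the weight one part of $\Pi_\Lambda$, the map $\xi$ defines a natural derivation of weight zero
$$\delta_\Lambda\colon L_{\Pi_\Lambda/k}\longrightarrow\bar\Pi_\Lambda\otimes_kM(q-1)[1].$$

Derivations of this kind classify the augmented graded deformations of $\Pi_\Lambda$ over $k\oplus M(q-1)=\operatorname{gr}S^+$; see [HA, §7.4.2]. We obtain a functor $\Lambda\mapsto A(\Lambda)$ to connective augmented graded algebras, with $A(\Lambda)\otimes k\simeq\Pi_\Lambda$. By Nakayama's lemma, it preserves finite coproducts. So $\operatorname{spl}A$ is a one-dimensional filtered formal group over $S^+$. Let $G$ be its underlying formal group.

Take $\Lambda=\mathbb Z$. The module $\ell_q$ is the sum of its shifted homotopy groups, because $k$ is a principal ideal domain. The Bockstein is nonzero, so $\xi\ne0$. One recovers $\xi$ from $\delta_{\mathbb Z}\otimes_{\Pi_{\mathbb Z}}k$, so $\delta_{\mathbb Z}\ne0$. Automorphisms of $\Pi_{\mathbb Z}$ extend to the trivial deformation. Hence $A(\mathbb Z)$ is not equivalent to $\Pi_{\mathbb Z}\otimes_k\operatorname{gr}S^+$ as an augmented graded algebra.

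Suppose that $G$ had a degeneration over $S$, with coordinate algebra $A'$. Theorem 1.2 for $S^+$ would give $A'\widehat\otimes_SS^+\simeq\operatorname{spl}A(\mathbb Z)$. Since $\operatorname{gr}S\to\operatorname{gr}S^+$ factors through $k$, passing to associated gradeds would give $A(\mathbb Z)\simeq\Pi_{\mathbb Z}\otimes_k\operatorname{gr}S^+$. This is a contradiction. ∎

*Proof of Theorem 1.3(ii).* Let $\Lambda\mapsto A(\Lambda)$ be the degeneration. A completed tensor product of two augmentation ideals has vanishing $\operatorname{gr}^1$. So $\Lambda\mapsto\operatorname{gr}^1\bar A(\Lambda)$ is an additive functor from $\mathrm{Lat}$ to spectra. Such functors are the same as $\mathbb Z$-module spectra.

By (2.1), the value at $\mathbb Z$ is $P_1\otimes_R\operatorname{gr}^0S$. Since $P_1$ has everywhere positive rank, $R$ is a retract of a finite sum of copies of $P_1$. The claim follows. ∎

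## 6. $G$-Hochschild homology

### 6.1. The filtration

Let $S$ be admissible. By Proposition 2.3, $\operatorname{Def}_S(G)$ corresponds to a bicommutative Hopf algebra $H$ over $S$, with $G^\vee=\operatorname{Spec}\operatorname{Und}H$. Let $U=\operatorname{Tot}H^{\otimes\bullet}$ be its cobar construction. This is an augmented $S$-algebra, which we regard as the filtered cohomology of $BG^\vee$.

**Lemma 6.1.** *For every connective filtered $S$-module $X$, the map $X\otimes_SU\to\operatorname{Tot}(X\otimes_SH^{\otimes\bullet})$ is an equivalence. The module $U$ has a finite filtration with layers $Q_s^\vee\langle-s\rangle[-s]$. In particular, it is dualizable.*

*Proof.* The cobar complex of $\pi_0H=\Gamma^*(\omega^\vee(-1))$ is homotopy equivalent to $\bigoplus_s\bigwedge^s\omega^\vee(-s)[-s]$. Since $H$ is projective, the spectral sequence of the totalization has
$$E_2^{s,j}=\textstyle\bigwedge^s\omega^\vee(-s)\otimes_k\pi_jX.$$
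This vanishes for $s>d$. So the totalization, as a functor of $X$, preserves direct sums and lowers connectivity by at most $d$. It agrees with $X\otimes_SU$ for $X=S(w)$. Hence it does so for all skeleta of a connective module, and then for the module itself.

Taking $X=k$ computes $U\otimes_Sk$. By Nakayama's lemma we can lift its lowest homotopy group to a map $Q_d^\vee\langle-d\rangle[-d]\to U$. Passing to the cofiber and repeating gives the filtration. ∎

*Proof of Theorem 1.4.* Since $U$ is dualizable, the endofunctor $-\otimes_SU$ of filtered $S$-algebras has a left adjoint $\mathcal T$. It satisfies
$$\mathcal T(\operatorname{Free}X)=\operatorname{Free}(X\otimes_SU^\vee).$$
We define the filtration to be $\mathcal T(C\otimes_RS)$.

Consider the modules whose weight $n$ part is $\max(n,0)$-connective. They are closed under colimits and tensor products, and they include $U^\vee$. Writing $C$ as a colimit of free algebras, we see that they include $\mathcal T(C\otimes_RS)$. So this object is connective and complete.

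Let $f^*$ be any colimit-preserving symmetric monoidal functor, with right adjoint $f_*$. Dualizability gives $f_*(-\otimes f^*U)\simeq f_*(-)\otimes U$. Passing to left adjoints, we see that the formation of $\mathcal T$ commutes with $f^*$. This applies to $\operatorname{Und}$, to $\operatorname{gr}$, and to base change.

Let $C'$ be a connective $R$-algebra. Apply Lemma 6.1 to the filtered module which is $C'$ in every weight. By flat descent, we get
$$R\Gamma(BG^\vee\times\operatorname{Spec}C',\mathcal O)\simeq C'\otimes_R\operatorname{Und}U.$$
Hence $\operatorname{Und}\mathcal T(C\otimes_RS)$ corepresents the mapping stack, and so it is $\mathrm{THH}^G(C)$. Likewise, $U\otimes_Sk$ is the filtered cohomology of $B\operatorname{Def}(G_k)^\vee$. This gives the assertion about base change.

If $G$ is one-dimensional, the augmentation ideal of $\operatorname{gr}U$ is $X=P^\vee\otimes_R\operatorname{gr}S[-1](-1)$. The spaces $\operatorname{Map}(X^{\otimes n},X)$ are contractible for $n\ge2$, because $\operatorname{gr}S$ vanishes in negative weights. So $\operatorname{gr}U$ is the trivial square-zero extension of $\operatorname{gr}S$ by $X$. The formula for the associated graded is now the universal property of $L_{C/R}$. ∎

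### 6.2. Comparison with the derived theory

We now drop filtrations and work over a field $k$ of characteristic $p$, with $G$ one-dimensional. Then $U=k\oplus\bar U$, where $\bar U\simeq k[-1]$ is generated by a primitive element $u\in H$. We have $\mathcal T=\mathrm{HH}^G_{E_\infty}$.

*Proof of Theorem 1.5.* The universal map $C\to\mathrm{HH}^G(C)\otimes U$ induces a natural map
$$\mathcal T(\theta C)\longrightarrow\theta\,\mathrm{HH}^G(C),$$
compatible with field extension. If $G$ has height one, we may thus assume that $G=\widehat{\mathbb G}_m$. The map $S^1\to BG^\vee$ then identifies both sides with $S^1\otimes C$, by [MRT] and [Mou, Proposition 9.3]. The comparison map is an equivalence because $\theta$ preserves colimits.

Suppose now that $G$ has height at least two, possibly infinite. Equivalently, the $p$-operation on its Lie algebra vanishes, that is, $u^p=0$ in $H$. The derived theory gives
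$$\mathrm{HH}^G(k[x])=\operatorname{LSym}(U^\vee)=\operatorname{LSym}(k\oplus k[1]),$$
which has homotopy only in degrees $0$ and $1$. We will show that $\mathcal T(k[x])$ is unbounded.

We first claim that the $\Sigma_p$-equivariant multiplication $\mu\colon\bar U^{\otimes p}\to\bar U$ is null. It is a linear form on
$$\pi_{-1}(\bar U^{\otimes p})_{h\Sigma_p}=H_{p-1}(\Sigma_p;\mathrm{sgn}),$$
which is one-dimensional. Its value on a generator is, up to a unit, the power operation $\mathsf P^0u$ of [May].

The element $u$ defines a map of Hopf algebras $k[y]\to H$, with $y$ primitive. The cobar complex of $k[y]$ is graded, and the weight $p$ part of its $H^1$ is spanned by $y^p$. So $\mathsf P^0y$ is a multiple of $y^p$. By naturality, $\mathsf P^0u$ is a multiple of $u^p=0$. This proves the claim.

Give $x$ weight one, and put $K=\operatorname{fib}(k_{h\Sigma_p}\to k)$. The algebra $k[x]$ is obtained from $\operatorname{Free}(k(1))$ by coning off $K(p)$, and then coning off modules of higher weight. The functor $\mathcal T$ preserves colimits and is given on free algebras by the formula above. So the weight $p$ part of $\mathcal T(k[x])$ is the cofiber of
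$$K\otimes U^\vee\longrightarrow(U^\vee)_{h\Sigma_p}\longrightarrow\big((U^\vee)^{\otimes p}\big)_{h\Sigma_p}.$$
Here $\Sigma_p$ acts trivially on the middle term, and the second map is induced by the dual of the multiplication of $U$.

Since $\mu$ is null, the second map becomes null after the split projection to $((\bar U^\vee)^{\otimes p})_{h\Sigma_p}$. This last module is therefore a retract of $\mathcal T(k[x])$. Its homotopy groups are $H_{*-p}(\Sigma_p;\mathrm{sgn})$, which are nonzero in infinitely many degrees. ∎
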